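\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\Be}[3]{\dot B^{#1,#3}_{#2}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Blow-up criteria at the parabolic resolution]{Blow-up criteria at the parabolic resolution for the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The criterion of Escauriaza, Seregin and \v Sver\'ak, like its extensions to Besov spaces, requires a critical norm of the whole solution to stay bounded up to time $T$. We prove that it is enough to bound this norm for what is seen of the solution at the spatial resolution $\sqrt{T-t}$. One may use the frequencies below $K/\sqrt{T-t}$, the regularization $e^{(T-t)\Delta}u(t)$, or the values of $u$ on any set which fills a fixed proportion of each cube of side $c\sqrt{T-t}$. No smallness is required, and nothing is assumed about the rest of the solution. In the largest critical space, a bound on the low frequencies alone forces every singularity to be of Type~I.
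\end{abstract}

\maketitle

\section{Introduction}

This paper is about the continuation of solutions to the incompressible Navier-Stokes system in $\R^3$,
\begin{equation*}
\tag{NS}
\partial_t u=\Delta u-\nabla\cdot(u\otimes u)-\nabla\pi,\qquad \dive u=0,\qquad u|_{t=0}=u_0 .
\end{equation*}
Let $S(t)=e^{t\Delta}$ and let $\PP$ be the Leray projector. A \emph{strong solution} on $[0,T[$, with $T<+\infty$, is a solution $u\in C([0,T[;L^3)$ of
\begin{equation}\label{eq:duhamel}
u(t)=S(t)u_0-\int_0^t S(t-s)\PP\nabla\cdot(u\otimes u)(s)\,ds,
\end{equation}
as constructed by Kato \cite{Kato}. For $0<t<T$ it is smooth, and all its derivatives are continuous in time with values in $L^3\cap L^\infty$. The pressure is $\pi=R_iR_j(u_iu_j)$, where the $R_i$ are the Riesz transforms. The solution extends past $T$ as soon as it is bounded on $\R^3\times[T/2,T[$.

Escauriaza, Seregin and \v Sver\'ak \cite{ESS} proved that a bound on $\|u(t)\|_{L^3}$ is enough for this. Chemin and Planchon \cite{CP} showed that a bound in the larger critical space $\Be{3/p-1}{p}{q}$, with $3<p<+\infty$ and $q<2p'$, improves itself to a bound in $L^3$. Gallagher, Koch and Planchon \cite{GKP} extended the criterion to all finite $q$. At a blow-up time these norms in fact tend to infinity \cite{Se12,Al,AB}. For $L^3$, Tao \cite{Tao} obtained a triple logarithmic rate along a sequence of times, which Liu and Meng \cite{LM} recently improved to a double logarithm. All these criteria use information about $u(t)$ down to arbitrarily small scales. This is where the energy inequality, being supercritical, says the least.

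A second line of work asks how much of the solution one really has to look at. In \cite{CS} and \cite{BG} only some frequencies are involved, but their range depends on the solution. Luo \cite{Luo} reached the explicit cut-off $(T-t)^{-1/2}$, under a smallness condition. He showed that at a blow-up time the $L^3$ norm of the corresponding low frequencies cannot stay below an absolute constant, and he pointed out that this neither contains nor follows from \cite{ESS}. In physical space, Barker, Fern\'andez-Dalgo and Prange \cite{BFP}, following Neustupa \cite{Ne}, proved a local $L^3$ criterion in which the inside of a narrow paraboloid is left out.

Our purpose is to prove the large norm criteria while ignoring everything that happens below the parabolic scale $\sqrt{T-t}$. We first fix some notation. We write $\|f\|_p$ for the norm of $L^p(\R^3)$. Let $\phi$ be a radial Schwartz function such that $\widehat\phi=1$ for $|\xi|\le 1/2$ and $\widehat\phi=0$ for $|\xi|\ge1$, and set $P_\lambda=\widehat\phi(D/\lambda)$.

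\begin{definition}
For $s<0$, the space $\Be spq$ consists of the tempered distributions $f$ such that $P_\lambda f\to0$ as $\lambda\to0$ and
$$
\|f\|_{\Be spq}=\bigl\|\,2^{js}\|(P_{2^{j+1}}-P_{2^j})f\|_p\bigr\|_{\ell^q(\mathbb Z)}<+\infty .
$$
The \emph{upper logarithmic density} of a measurable set $G\subset[0,T[$ is
$$
\limsup_{t\to T}\frac1{|\log(T-t)|}\int_{G\cap[0,t]}\frac{ds}{T-s}\,.
$$
\end{definition}

We shall use the embedding $L^3\hookrightarrow\Be{-1/4}44$ and the inequality
\begin{equation}\label{eq:low}
\|P_\lambda f\|_p\le C\lambda^{-s}\|f\|_{\Be sp\infty},\qquad s<0 .
\end{equation}
Here is our main result. The case to keep in mind is $G=[0,T[$ and $\gamma=1$.

\begin{thm}\label{th1}
Let $3<p<+\infty$, $1\le q<+\infty$ and $0<\gamma\le1$. There is a constant $K_0=K_0(p,\gamma)$ with the following property. Let $u$ be a strong solution on $[0,T[$, let $K\ge K_0$, and let $G$ have upper logarithmic density at least $\gamma$. If
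\begin{equation}\label{eq:hyp1}
\sup_{t\in G}\,\bigl\|P_{K/\sqrt{T-t}}\,u(t)\bigr\|_{\Be{3/p-1}pq}<+\infty,
\end{equation}
then $u$ extends past $T$.
\end{thm}

The constant $K_0$ depends neither on the solution nor on the size of the supremum. Since $P_\lambda$ is uniformly bounded on $L^3$ and on Besov spaces, the theorem contains the criteria of \cite{ESS,CP,GKP} for strong solutions. It has a simple reformulation in terms of the heat flow.

\begin{cor}
Assume that $u$ blows up at time $T$. Let $\theta>0$, and let $X$ be $L^3$ or one of the spaces of Theorem~\ref{th1}. Then
$$
\limsup_{t\to T}\,\bigl\|S(\theta(T-t))u(t)\bigr\|_X=+\infty .
$$
More precisely, for every $M$, the set of times at which this norm is at most $M$ has logarithmic density zero.
\end{cor}

For $\theta=1$, the field $S(T-t)u(t)$ is what formula \eqref{eq:duhamel} gives for $u(T)$ when the integral is stopped at time $t$. Hence there is no blow-up if these partial integrals are bounded in $L^3$.

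The proof does not rely on the Fourier transform, and it has a counterpart in physical space.

\begin{thm}\label{th2}
There is an absolute constant $c_0>0$ with the following property. Let $u$ be a strong solution on $[0,T[$ and let $0<\delta\le1$. For each $t$, tile $\R^3$ by cubes of side $c_0\sqrt{\delta(T-t)}$, and let $\mathcal O_t$ be any measurable set such that $|\mathcal O_t\cap Q|\ge\delta|Q|$ for each of these cubes $Q$. If
\begin{equation}\label{eq:hyp2}
\sup_{t\in[0,T[}\int_{\mathcal O_t}|u(x,t)|^3\,dx<+\infty,
\end{equation}
then $u$ extends past $T$.
\end{thm}

The sets $\mathcal O_t$ may depend on $u$ and need no regularity in time. For instance, one may discard the $99$ percent of each cube where $|u|$ is largest, or replace $|u|$ by its median on each cube. One may also take $\mathcal O_t=\{|u|\le N/\sqrt{T-t}\}$ and apply Chebyshev's inequality. This shows that at a blow-up time, with an absolute constant $c>0$,
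$$
\sup_{t\in[0,T[}\,\Bigl\|\min\Bigl(|u(t)|,\frac N{\sqrt{T-t}}\Bigr)\Bigr\|_3\ge cN\qquad\text{for every }N>0 .
$$

Both theorems come from a self-improvement in the spirit of \cite{CP}: a bound on the coarse part of $u$ implies a scale-invariant bound on the energy of the fine part (Proposition~\ref{keyprop}). Our next result shows that such an improvement persists in the largest critical space, where the hypothesis carries neither spatial decay nor summability over frequencies.

\begin{thm}\label{th3}
There is an absolute constant $C_0$ with the following property. Let $u$ be a strong solution on $[0,T[$, let $M\ge1$ and $K\ge C_0M^4$, and assume that
\begin{equation}\label{eq:hyp3}
\sup_{t\in[0,T[}\,\bigl\|P_{K/\sqrt{T-t}}\,u(t)\bigr\|_{\Be{-1}\infty\infty}\le M .
\end{equation}
Then there is $r_0>0$ such that, for all $x\in\R^3$ and all $r\le r_0$,
\begin{equation}\label{eq:typeI}
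\sup_{T-r^2\le t<T}\ \frac1r\int_{B_r(x)}|u(y,t)|^2\,dy\le C_0M^4 .
\end{equation}
\end{thm}

By \cite{Se06}, the other scaled energy quantities at $(x,T)$ are then bounded too, so that every singularity at time $T$ is of Type~I. Seregin and Zhou \cite{SZ} reached this conclusion from a bound on all frequencies. Theorem~\ref{th3} says that a Type~II singularity cannot hide below the parabolic scale.

Our last statement concerns regularity in time. Chemin and Planchon \cite{CP} proved that a solution which is bounded in $\Be{-1/4}44$ is H\"older continuous of exponent $1/4$ with values in $\Be{-3/4}44$. We prove a converse, in a range of spaces whose regularity goes below $-1$. We denote by $u(T)$ the limit of $u(t)$ in the sense of distributions, which always exists.

\begin{thm}\label{th4}
Let $3<p<+\infty$, $1\le q<+\infty$ and $0<\alpha\le1$. Let $u$ be a strong solution on $[0,T[$ such that $u(T)\in\Be{3/p-1}pq$ and
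$$
\sup_{t\in[0,T[}\,(T-t)^{-\alpha}\|u(t)-u(T)\|_{\Be{3/p-1-2\alpha}p\infty}<+\infty .
$$
Then $u$ extends past $T$.
\end{thm}

Let us say what is not proved here. We do not exclude Type~I singularities, so Theorem~\ref{th3} is not a continuation criterion. We also obtain neither a rate nor a full limit in the corollary.

Several tools are borrowed. The splitting of a solution into a small subcritical part and a part of finite energy is due to Calder\'on \cite{Ca}. The idea that dissipation controls whatever a coarse observation misses goes back to Foias and Prodi \cite{FP}. We use it in the abstract form of \cite{AOT}, with a time-dependent resolution as in Schonbek's Fourier splitting \cite{Sc}. The passage from scaled energy bounds to regularity follows \cite{ESS,Se12,Al,AB}. The new steps are an iteration in which the splitting is renewed at each scale, so that the size of the observed field enters only as an additive term, and the decreasing functional of Section~\ref{sec3}.

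We write $A\lesssim B$ for $A\le CB$. Constants may depend on the fixed parameters $p,q,\alpha,\delta$ in Section~\ref{sec2}, and they are absolute in Section~\ref{sec3}.

\section{From coarse bounds to endpoint criteria}\label{sec2}

Throughout this section, $u$ is a strong solution on $[0,T[$, and
$$
3<p<+\infty,\qquad m=2p,\qquad \sigma=\frac12-\frac3{2m}>\frac14\,.
$$
We begin with a classical energy estimate.

\begin{lemma}\label{lem:split}
There is $\e=\e(p)>0$ with the following property. Let $0<t_1<T$ and $u(t_1)=a+b$, where $a$ and $b$ are divergence free, $b\in L^2$ and $(T-t_1)^\sigma\|a\|_m\le\e$. Then $u=v+w$ on $[t_1,T[$, with
\begin{gather}
\|v(t)\|_m\le2\|a\|_m,\qquad \|\nabla v(t)\|_m\lesssim (t-t_1)^{-\frac12}\|a\|_m,\label{eq:v}\\
\|w(t)\|_2^2+\int_{t_1}^t\|\nabla w(s)\|_2^2\,ds\le4\|b\|_2^2 .\label{eq:w}
\end{gather}
\end{lemma}

\begin{proof}
If $\e$ is small, the local theory in $L^m$ (see \cite{FJR,Kato}) provides a solution $v\in C([t_1,T];L^m)$ of (NS) with data $a$, which satisfies \eqref{eq:v}. The difference $w=u-v$ solves, in integral form, the linear equation
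$$
\partial_tw-\Delta w+\PP(u\cdot\nabla w+w\cdot\nabla v)=0,\qquad w(t_1)=b\in L^2\cap L^m .
$$
On a compact subinterval of $[t_1,T[$, the coefficients $u$ and $v$ are bounded in $L^m$. On short intervals of uniform length, the associated Duhamel map is therefore a contraction both in $C_tL^m$ and in $C_t(L^2\cap L^m)$. Hence $w$ is continuous with values in $L^2\cap L^m$. It follows that $u\otimes w$ and $w\otimes v$ are locally bounded in $L^2$. So $w$ is locally in $L^2_tH^1$, and the energy identity holds. By the H\"older, Sobolev and Young inequalities,
\begin{align*}
\frac12\frac d{dt}\|w\|_2^2+\|\nabla w\|_2^2=\int(w\cdot\nabla w)\cdot v
&\le C\|v\|_m\|w\|_2^{1-\frac3m}\|\nabla w\|_2^{1+\frac3m}\\
&\le\frac12\|\nabla w\|_2^2+C\|v\|_m^{1/\sigma}\|w\|_2^2 .
\end{align*}
Since $\int_{t_1}^T\|v\|_m^{1/\sigma}\le(2\e)^{1/\sigma}$, Gronwall's lemma gives \eqref{eq:w} if $\e$ is small enough.
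\end{proof}

Fix this $\e$. For $0<t<T$, define the scale-invariant quantity
\begin{equation}\label{eq:defE}
E(t)=\inf\Bigl\{(T-t)^{-\frac14}\|b\|_2\ :\ u(t)=a+b,\ (T-t)^\sigma\|a\|_m\le\e\Bigr\},
\end{equation}
where $a$ and $b$ are divergence free. It is finite: one cuts $u(t)\in L^3$ at a small height and applies $\PP$ to both pieces. In particular, Lemma~\ref{lem:split} shows that $u(t)$ stays bounded in $L^2+L^m$ as $t\to T$. By the equation, $u(t)$ then has a weak limit $u(T)$ in this space.

\begin{definition}
An \emph{observation with resolution} $h$ is a linear operator $I$, defined on $W^{1,2}+W^{1,m}$, such that
$$
\|f-If\|_s\le h\|\nabla f\|_s\qquad\text{for }f\in W^{1,s}(\R^3),\ s\in\{2,m\}.
$$
\end{definition}

Theorems~\ref{th1}, \ref{th2} and \ref{th4} rest on the following proposition.

\begin{prop}\label{keyprop}
For $0<\gamma\le1$ there is $h_0=h_0(p,\gamma)>0$ with the following property. Let $G$ have upper logarithmic density at least $\gamma$, and let $M>0$. Assume that for each $t\in G$ there is an observation $I_t$ with resolution $h_0\sqrt{T-t}$ such that
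\begin{equation}\label{eq:obs}
\|I_tu(t)\|_p\le M(T-t)^{-\frac12+\frac3{2p}} .
\end{equation}
Then
$$
\liminf_{t\to T}E(t)\le C(p,\gamma)M^{p-1}.
$$
If $G=[0,T[$, the same bound holds for the upper limit.
\end{prop}

It is combined with a rigidity statement, which is a variant of those in \cite{Al,AB}.

\begin{prop}\label{rigid}
Assume that $\liminf_{t\to T}E(t)<+\infty$ and that $u(T)\in\Be{3/p-1}pq$ for some $q<+\infty$. Then $u$ extends past $T$.
\end{prop}

We admit these two propositions for the moment and deduce the theorems.

\begin{proof}[Proof of Theorem~\ref{th1}]
The operator $P_\lambda$ is an observation with resolution $C/\lambda$. Let $K_0=C/h_0$, $\lambda=K/\sqrt{T-t}$ and $I_t=P_\lambda$. Since $P_\lambda=P_{2\lambda}P_\lambda$, the bound \eqref{eq:obs} follows from \eqref{eq:low} and \eqref{eq:hyp1}. Moreover, $I_tu(t)\to u(T)$ in $\mathcal S'$ as $t\to T$, and $G$ accumulates at $T$. By Fatou's lemma, $u(T)\in\Be{3/p-1}pq$. Both propositions therefore apply.
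\end{proof}

\begin{proof}[Proof of the corollary]
It is enough to treat the Besov spaces. With $\lambda=K/\sqrt{T-t}$, we have
$$
P_\lambda=\psi(D/\lambda)\,S(\theta(T-t)),\qquad \psi(\xi)=\widehat\phi(\xi)e^{\theta K^2|\xi|^2}\in C_c^\infty .
$$
Let $G$ be the set of times at which $\|S(\theta(T-t))u(t)\|_X\le M$. It is closed in $[0,T[$, and \eqref{eq:hyp1} holds on $G$ for every $K$. By Theorem~\ref{th1}, its upper logarithmic density cannot be positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Take $p=4$ and set $\ell=c_0\sqrt{\delta(T-t)}$. On each cube $Q$, let $I_tf$ be the mean of $f$ over $Q\cap\mathcal O_t$, and let $f_Q$ be its mean over $Q$. For $s\ge2$, Jensen's inequality gives
$$
\|f-I_tf\|_{L^s(Q)}\le(1+\delta^{-\frac1s})\|f-f_Q\|_{L^s(Q)}\le2\delta^{-\frac12}\|f-f_Q\|_{L^s(Q)} .
$$
By Poincar\'e's inequality, $I_t$ has resolution $h_0(4,1)\sqrt{T-t}$ if $c_0$ is a small absolute constant. Next,
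$$
\|I_tu(t)\|_3\le\delta^{-\frac13}\|u(t)\|_{L^3(\mathcal O_t)},\qquad \|I_tu(t)\|_4\le\ell^{-\frac14}\|I_tu(t)\|_3,
$$
the second inequality because $I_tu$ is constant on each cube. This proves \eqref{eq:obs}.

To control $u(T)$, fix one splitting $u=v+w$ as in Lemma~\ref{lem:split}. Then
$$
\|u(t)-I_tu(t)\|_{L^2+L^m}\le h_0\sqrt{T-t}\,\bigl(\|\nabla w(t)\|_2+\|\nabla v(t)\|_m\bigr).
$$
The function $\|\nabla w\|_2^2$ is integrable up to $T$, while $(T-t)^{-1}$ is not. So the right-hand side tends to zero along a sequence of times converging to $T$. Thus $u(T)$ is a weak limit of a bounded sequence in $L^3$, and $u(T)\in L^3\subset\Be{-1/4}44$. Both propositions apply.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th4}]
By \eqref{eq:low},
$$
\|P_\lambda u(t)\|_p\le\|P_\lambda u(T)\|_p+\|P_\lambda(u(t)-u(T))\|_p\le C(u)\lambda^{1-\frac3p}\bigl(1+\lambda^{2\alpha}(T-t)^\alpha\bigr).
$$
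With $\lambda=K_0/\sqrt{T-t}$, this is \eqref{eq:obs}. The condition on $u(T)$ is assumed.
\end{proof}

We now prove the key proposition. The scaling by itself lets $E$ grow by a fixed factor from one scale to the next, and this factor does not depend on $M$. At a time where the dissipation is not too large, the unobserved part of $w$ carries only a small fraction of its energy. The observed part of $u$ is known and can be split afresh.

\begin{proof}[Proof of Proposition~\ref{keyprop}]
For $k\ge1$, let $t_k=T-16^{-k}T$ and $E_k=E(t_k)$. Call $k$ \emph{good} if
$$
\int_{G\cap[t_k,t_{k+1}]}\frac{ds}{T-s}\ge\frac\gamma2\log16 .
$$
This integral never exceeds $\log16$, so the good indices have upper density at least $\gamma/2$ in $\mathbb N$. We claim that, if $h_0\gamma^{-1/2}$ is small enough,
\begin{align}
E_{k+1}&\le4E_k&&\text{for all }k,\label{eq:bad}\\
E_{k+1}&\le C_1h_0\gamma^{-\frac12}E_k+C_1M^{p-1}&&\text{for good }k,\label{eq:good}
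\end{align}
where $C_1$ depends only on $p$.

By scaling we may assume that $T-t_k=1$, so that $T-t_{k+1}=1/16$. Let $u(t_k)=a+b$ be any splitting allowed in \eqref{eq:defE}, and let $u=v+w$ be given by Lemma~\ref{lem:split}. Since $2\cdot16^{-\sigma}\le1$, the splitting $v(t_{k+1})+w(t_{k+1})$ is allowed at time $t_{k+1}$. Hence $E_{k+1}\le2\|w(t_{k+1})\|_2\le4\|b\|_2$, which proves \eqref{eq:bad}.

Suppose now that $k$ is good. Then $G\cap[t_k,t_{k+1}]$ has Lebesgue measure at least $\gamma/16$. By \eqref{eq:w}, the set where $\|\nabla w\|_2>16\gamma^{-1/2}\|b\|_2$ has measure at most $\gamma/64$. We remove this set and the interval $[t_k,t_k+\gamma/64]$. Using \eqref{eq:v}, we find a time $t\in G\cap[t_k,t_{k+1}]$ such that
\begin{equation}\label{eq:goodtime}
\|\nabla v(t)\|_m\lesssim\gamma^{-\frac12}\e,\qquad\|\nabla w(t)\|_2\lesssim\gamma^{-\frac12}\|b\|_2 .
\end{equation}
At this time, $I_t$ has resolution at most $h_0$, and $g=I_tu(t)$ satisfies $\|g\|_p\le4M$. By linearity,
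$$
u(t)=g+(v-I_tv)(t)+(w-I_tw)(t).
$$
For $\mu>0$ we thus have $u(t)=a'+b'$, where
$$
a'=\PP\bigl(g\mathbf 1_{|g|\le\mu}+(v-I_tv)(t)\bigr),\qquad b'=\PP\bigl(g\mathbf 1_{|g|>\mu}+(w-I_tw)(t)\bigr).
$$
Recall that $m=2p$. From \eqref{eq:goodtime},
$$
\|a'\|_m\lesssim(\mu M)^{\frac12}+h_0\gamma^{-\frac12}\e,\qquad
\|b'\|_2\lesssim\mu^{1-\frac p2}M^{\frac p2}+h_0\gamma^{-\frac12}\|b\|_2 .
$$
Choose $\mu=c\e^2/M$. If $c$ and $h_0\gamma^{-1/2}$ are small in terms of $p$, then $\|a'\|_m\le\e$. We may therefore apply Lemma~\ref{lem:split} again, starting from time $t$. As in the proof of \eqref{eq:bad}, it gives $E_{k+1}\le4\|b'\|_2$. Taking the infimum over $b$ proves \eqref{eq:good}.

Set $\kappa=C_1h_0\gamma^{-1/2}$, and decrease $h_0$ so that $2\kappa\le8^{-4/\gamma}$. Suppose that $E_k\ge C_1M^{p-1}/\kappa$ for all $k\ge k_0$. Then $E_{k+1}\le2\kappa E_k$ for all good $k\ge k_0$. For infinitely many $n$, there are at least $\gamma n/4$ good indices in $[k_0,n[$. For these $n$,
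$$
E_n\le4^n(2\kappa)^{\gamma n/4}E_{k_0}\le2^{-n}E_{k_0},
$$
which contradicts the lower bound. Hence $\liminf E_k\le C_1M^{p-1}/\kappa$.

If $G=[0,T[$, every index is good, and \eqref{eq:good} gives $\limsup E_k\le2C_1M^{p-1}$. The proof of \eqref{eq:bad} also shows that $E(t)\le8E_k$ on $[t_{k+1},t_{k+2}]$. This gives the last assertion.
\end{proof}

It remains to prove Proposition~\ref{rigid}. Let $Q_r=B_r(0)\times]-r^2,0[$. We use three known results. In the first two, $(U,\Pi)$ is a suitable weak solution, that is, a weak solution in the local energy class, with $\Pi\in L^{3/2}_{\rm loc}$, which satisfies the local energy inequality.
\begin{itemize}
\item[(a)] There is $\e_*>0$ such that, if $\int_{Q_1}(|U|^3+|\Pi|^{3/2})\le\e_*$, then $U$ and each of its spatial derivatives are continuous on $\overline{Q_{1/2}}$ and bounded there by absolute constants (\cite{CKN}, \cite[Lemma 2.2]{ESS}).
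\item[(b)] Outside a relatively closed set of one-dimensional Hausdorff measure zero, $U$ and its spatial derivatives are locally bounded \cite{CKN,Lin}.
\item[(c)] Let $\omega$, $\nabla\omega$, $\nabla^2\omega$ and $\partial_t\omega$ be bounded on $\Omega\times]t_1,t_2[$, and assume that $|\partial_t\omega-\Delta\omega|\le C(|\omega|+|\nabla\omega|)$. If $\Omega$ is a half-space and $\omega(t_2)=0$, then $\omega=0$ \cite[Theorem 5.1]{ESS}. If $\Omega=\R^3$ and $\omega$ vanishes on $B\times]t_1,t_2[$ for some ball $B$, then $\omega=0$ \cite[Theorem 4.1]{ESS}.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{rigid}]
Choose $\rho_n\to0$ such that $E(T-2\rho_n^2)$ is bounded. Fix $x_0\in\R^3$ and set
$$
u_n(x,t)=\rho_nu(x_0+\rho_nx,T+\rho_n^2t),
$$
with pressure $\pi_n$. Let $\Sigma=\R^3\times]-1,0[$. By Lemma~\ref{lem:split}, $u_n=v_n+w_n$ on $\Sigma$, where $v_n$ is bounded in $L^\infty_tW^{1,m}$ and $w_n$ is bounded in $L^\infty_tL^2\cap L^2_tH^1$. In particular, $w_n$ is bounded in $(L^3\cap L^{10/3})(\Sigma)$, and $\pi_n$ is bounded in $(L^{3/2}+L^{m/2})(\Sigma)$.

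By the equation and the Aubin-Lions lemma, a subsequence of $u_n$ converges strongly in $L^3(B_R(0)\times]-1,0[)$ for every $R$. We may also assume that $\pi_n$ converges weakly. The limit $(U,\Pi)$ is a suitable weak solution, and
\begin{equation}\label{eq:limit}
U\in(L^3+L^m)(\Sigma),\qquad\Pi\in(L^{3/2}+L^{m/2})(\Sigma).
\end{equation}
As $m$ is finite, (a) applies around every point far enough from the origin. So there is $R$ such that $U$ and its spatial derivatives are bounded and continuous on $\{|x|\ge R\}\times[-1/4,0]$.

Let $\varphi\in C_c^\infty(\R^3)$. The time derivatives of the functions $t\mapsto\int u_n(t)\varphi$ are bounded in $L^{3/2}(-1,0)$, so these functions converge uniformly on $[-1,0]$. Their values at $t=0$ are
$$
\rho_n\int u(x_0+\rho_nx,T)\varphi(x)\,dx,
$$
and these tend to zero. Indeed, this would be clear if $u(T)$ were a Schwartz function. Schwartz functions are dense in $\Be{3/p-1}pq$ because $p$ and $q$ are finite, and the norm of this space is invariant under our rescaling. We conclude that $U(x,0)=0$ for $|x|\ge R$.

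Let $\omega=\curl U$. It satisfies $\partial_t\omega-\Delta\omega=\omega\cdot\nabla U-U\cdot\nabla\omega$. By the first part of (c), $\omega=0$ on $\{x_1>R\}\times]-1/4,0[$. The singular points of $U$ with $-1/4<t<0$ lie in $\{|x|\le R\}$. By (b), their times form a relatively closed null subset of $]-1/4,0[$. On any compact interval which avoids this set, $U$ and its spatial derivatives are bounded on $\R^3$, and the second part of (c) gives $\omega=0$. Thus $U(t)$ is harmonic for almost every $t\in]-1/4,0[$. By \eqref{eq:limit}, it vanishes.

We have shown that $u_n\to0$ in $L^3(Q_{1/2})$. On $B_{1/2}(0)$, the pressure $\pi_n$ is the sum of $R_iR_j(u_{n,i}u_{n,j}\mathbf 1_{B_{1/2}(0)})$ and a harmonic function. For $\vartheta\le1/4$, this gives
$$
\frac1{\vartheta^2}\int_{Q_\vartheta}\bigl(|u_n|^3+|\pi_n|^{\frac32}\bigr)\lesssim\vartheta\int_{Q_{1/2}}|\pi_n|^{\frac32}+\frac1{\vartheta^2}\int_{Q_{1/2}}|u_n|^3 .
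$$
Choose first $\vartheta$ small and then $n$ large. By (a), $u$ is bounded near $(x_0,T)$.

The point $x_0$ was arbitrary. Moreover, each $(u_n,\pi_n)$ belongs to the class \eqref{eq:limit}, so (a) also bounds $u$ for $|x|$ large and $t$ close to $T$. Hence $u$ is bounded on $\R^3\times[T/2,T[$, and it extends past $T$.
\end{proof}

\section{The largest critical space}\label{sec3}

\subsection{An excess of scaled energy}
When $p=+\infty$, the low frequencies may be large on any number of parabolic cubes, and a global quantity such as $E$ can no longer be bounded. The local energy inequality does not close either, because the flux carried by the high frequencies is supercritical. We therefore measure only the energy which exceeds a threshold. Any flux inside the region above the threshold cancels, and at the edge of this region the local energy is bounded by construction.

Let $\jb x=(1+|x|^2)^{1/2}$ and $\eta(x)=c\jb x^{-6}$, with $\int\eta=1$. We have
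\begin{equation}\label{eq:eta}
|\nabla\eta|+|\Delta\eta|+|x\cdot\nabla\eta|+\eta*\eta\lesssim\eta,\qquad\eta(x)\lesssim\jb{x-y}^6\eta(y).
\end{equation}
In particular, for $f\ge0$ the function $\eta*f$ is \emph{slowly varying}: its values at points a bounded distance apart are comparable.

Fix $r>0$ with $r^2<T/2$, and set $\rho(t)=\max(r,\sqrt{T-t})$. For $\Lambda>0$, define
\begin{gather*}
e(x,t)=\frac1{\rho(t)}\int\eta\Bigl(\frac{x-y}{\rho(t)}\Bigr)|u(y,t)|^2\,dy,\\
\cF(t)=\frac1{\rho(t)^3}\int\bigl(e(x,t)-\Lambda\bigr)_+\,dx .
\end{gather*}
As $u$ is continuous with values in $L^3$, the function $e$ tends to zero at spatial infinity, locally uniformly in time. So $\cF$ is finite and locally Lipschitz on $]0,T[$.

\begin{prop}\label{prop:F}
There are absolute constants $C_2,C_3\ge1$ with the following property. Assume \eqref{eq:hyp3}, with $M\ge1$, $\Lambda=C_2M^4$ and $K\ge C_3\Lambda$. Then
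$$
\rho(t)^2\cF'(t)\le-\cF(t)\qquad\text{for almost every }t\in]0,T[ .
$$
\end{prop}

The statement is invariant under scaling, so we work at a time where $\rho=1$, and we omit this time from the notation. Then $|\rho'|\le1/2$ and $e=\eta*|u|^2$. By \eqref{eq:low} and \eqref{eq:hyp3},
\begin{equation}\label{eq:lowinfty}
\|P_\lambda u\|_\infty\lesssim M\lambda\qquad\text{for }\lambda\le K/2 .
\end{equation}
Set
$$
A=\{e>\Lambda\},\qquad\chi=\eta*\mathbf 1_A,\qquad\bar\chi=1-\chi=\eta*\mathbf 1_{A^c},\qquad d=\eta*|\nabla u|^2,
$$
and
$$
\cE=\int\chi|u|^2=\int_Ae,\qquad\cD=\int\chi|\nabla u|^2 .
$$
From the definitions and \eqref{eq:eta},
\begin{equation}\label{eq:basic}
\cF\le\cE,\qquad\int\chi=|A|\le\frac\cE\Lambda,\qquad\int\chi e\lesssim\cE,\qquad\int\chi d\lesssim\cD .
\end{equation}
The first lemma says that the weight $\chi$ is almost constant wherever the energy is large.

\begin{lemma}\label{lem:weight}
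We have $\bar\chi\,e^{1/2}\lesssim\Lambda^{1/2}$ and $|\nabla\chi|\lesssim\chi\bar\chi$.
\end{lemma}

\begin{proof}
Fix $y$. If $x\notin A$, then $e(y)\lesssim\jb{x-y}^6e(x)\le\jb{x-y}^6\Lambda$. So $\jb{x-y}\ge R$, where $R=c(e(y)/\Lambda)^{1/6}$. Hence
$$
\bar\chi(y)\le\int_{\jb z\ge R}\eta(z)\,dz\lesssim R^{-3},
$$
which is the first bound. Since $\nabla\chi=\nabla\eta*\mathbf 1_A=-\nabla\eta*\mathbf 1_{A^c}$, we also have $|\nabla\chi|\lesssim\min(\chi,\bar\chi)\le2\chi\bar\chi$.
\end{proof}

The second lemma is a truncated form of the interpolation inequality used in \cite{SZ}. We prove it by Hedberg's pointwise method \cite{He}.

\begin{lemma}\label{lem:interp}
For every $y\in\R^3$ and $1\le\lambda\le K/2$,
\begin{align}
\|u\|^2_{L^2(B_2(y))}&\lesssim M^2\lambda^2+\lambda^{-2}d(y),\label{eq:L2}\\
\|u\|^2_{L^4(B_2(y))}&\lesssim M^2+Md(y)^{\frac12}+K^{-\frac12}d(y).\label{eq:L4}
\end{align}
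\end{lemma}

\begin{proof}
Let $k(z)=|z|^{-2}\jb z^{-6}$ and $k_\lambda=\lambda^3k(\lambda\,\cdot)$. Integrating $\nabla u$ along segments gives
$$
|u-P_\lambda u|\lesssim\lambda^{-1}k_\lambda*|\nabla u| .
$$
Let $f=|\nabla u|\mathbf 1_{B_3(y)}$, so that $\|f\|_2^2\lesssim d(y)$. If $x\in B_2(y)$, $z\notin B_3(y)$ and $\lambda\ge1$, then $k_\lambda(x-z)\lesssim\eta(y-z)$. With \eqref{eq:lowinfty}, we obtain on $B_2(y)$
\begin{equation}\label{eq:point}
|u|\lesssim M\lambda+\lambda^{-1}\bigl(k_\lambda*f+d(y)^{\frac12}\bigr),\qquad1\le\lambda\le K/2 .
\end{equation}
As $k\in L^1$, this proves \eqref{eq:L2}.

Let $H=f^*+d(y)^{1/2}$, where $f^*$ is the Hardy-Littlewood maximal function of $f$. Then $k_\lambda*f\lesssim H$ and $\|H\|_{L^2(B_2(y))}\lesssim d(y)^{1/2}$. At each point, use \eqref{eq:point} with the value of $\lambda\in[1,K/2]$ closest to $(H/M)^{1/2}$. This gives
$$
|u|\lesssim M+(MH)^{\frac12}+K^{-1}\bigl(k_{K/2}*f+d(y)^{\frac12}\bigr).
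$$
Since $k\in L^{4/3}$, Young's inequality yields $\|k_{K/2}*f\|_4\lesssim K^{3/4}\|f\|_2$, and \eqref{eq:L4} follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:F}]
We differentiate $\cF$ and use
$$
\partial_t|u|^2=\Delta|u|^2-2|\nabla u|^2-\dive(|u|^2u)-2u\cdot\nabla\pi .
$$
By \eqref{eq:eta}, the terms containing $\rho'$ or $\Delta\chi$ are at most $C\cE$. Therefore
\begin{equation}\label{eq:Fprime}
\cF'\le-2\cD+C\cE+\int|u|^2u\cdot\nabla\chi-2\int\chi\,u\cdot\nabla\pi .
\end{equation}

We first show that the dissipation is strong. Multiply \eqref{eq:L2} by the slowly varying weight $\chi(y)$ and integrate. By \eqref{eq:basic},
$$
\cE\lesssim M^2\lambda^2\Lambda^{-1}\cE+\lambda^{-2}\cD .
$$
Take $\lambda^2=c\Lambda/M^2$ with $c$ small. This value lies in the allowed range if $C_2$ and $C_3$ are large. We get
\begin{equation}\label{eq:coerc}
\cE\lesssim M^2\Lambda^{-1}\cD,\qquad|A|\lesssim M^2\Lambda^{-2}\cD .
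\end{equation}

Next we split the pressure. Let $N(x)=1/(4\pi|x|)$ be the Newtonian kernel, and let $\zeta\in C_c^\infty(B_1(0))$ be equal to $1$ near the origin. Write $\pi=\pi_1+\pi_2$, where
$$
\pi_1=\partial_i\partial_j(\zeta N)*(u_iu_j),\qquad\pi_2=\Gamma_{ij}*(u_iu_j),\qquad\Gamma_{ij}=\partial_i\partial_j\bigl((1-\zeta)N\bigr).
$$
The kernel defining $\pi_1$ is supported in the unit ball and has a bounded Fourier transform. Hence $\|\pi_1\|_{L^2(B_1(y))}\lesssim\|u\|^2_{L^4(B_2(y))}$. After an integration by parts, the cubic term and $\pi_1$ together contribute to \eqref{eq:Fprime} at most
$$
J_1=\int\bigl(|u|^2+2|\pi_1|\bigr)|u|\,|\nabla\chi|\lesssim\int\chi(y)\bar\chi(y)e(y)^{\frac12}\|u\|^2_{L^4(B_2(y))}\,dy .
$$
Here we used the second bound of Lemma~\ref{lem:weight}, averaged over unit balls, and applied the Cauchy-Schwarz inequality. Now the first bound of that lemma, together with \eqref{eq:L4}, \eqref{eq:basic} and \eqref{eq:coerc}, gives
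\begin{equation}\label{eq:J1}
\begin{split}
J_1&\lesssim\Lambda^{\frac12}\bigl(M^2|A|+M|A|^{\frac12}\cD^{\frac12}+K^{-\frac12}\cD\bigr)\\
&\lesssim\bigl(M^4\Lambda^{-\frac32}+M^2\Lambda^{-\frac12}+\Lambda^{\frac12}K^{-\frac12}\bigr)\cD .
\end{split}
\end{equation}

It remains to estimate $J_2=\int\chi\,u\cdot\nabla\pi_2$. As $u\in L^3$ is divergence free and $\Gamma_{ij}\in W^{1,3/2}$, we have $\int u(y)\cdot\nabla\Gamma_{ij}(y-z)\,dy=0$ for every $z$. So
$$
J_2=\iint\bigl(\chi(y)-\chi(z)\bigr)\,u(y)\cdot\nabla\Gamma_{ij}(y-z)\,u_i(z)u_j(z)\,dy\,dz .
$$
This integral converges absolutely, because $u$ is bounded, $\chi$ is integrable and $|\nabla\Gamma_{ij}(x)|\lesssim\jb x^{-4}$. Observe that
$$
\chi(y)-\chi(z)=\chi(y)\bar\chi(z)-\bar\chi(y)\chi(z).
$$
Averaging over unit balls in both variables, we find
$$
|J_2|\lesssim\iint\jb{y-z}^{-4}\bigl(\chi(y)\bar\chi(z)+\bar\chi(y)\chi(z)\bigr)e(y)^{\frac12}e(z)\,dy\,dz .
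$$
By Lemma~\ref{lem:weight},
\begin{align*}
\bar\chi(y)\chi(z)e(y)^{\frac12}e(z)&\lesssim\Lambda^{\frac12}\chi(z)e(z),\\
\chi(y)\bar\chi(z)e(y)^{\frac12}e(z)&\lesssim\Lambda^{\frac12}\chi(y)\bigl(e(y)+e(z)\bigr).
\end{align*}
The same lemma shows that either $\chi(z)\ge1/2$ or $e(z)\lesssim\Lambda$. In both cases,
$$
\chi(y)e(z)\lesssim\chi(z)e(z)+\Lambda\chi(y).
$$
Since $\jb x^{-4}$ is integrable, \eqref{eq:basic} and \eqref{eq:coerc} give
\begin{equation}\label{eq:J2}
|J_2|\lesssim\Lambda^{\frac12}\cE\lesssim M^2\Lambda^{-\frac12}\cD .
\end{equation}

Insert \eqref{eq:coerc}, \eqref{eq:J1} and \eqref{eq:J2} into \eqref{eq:Fprime}. With $\Lambda=C_2M^4$, $K\ge C_3\Lambda$ and $M\ge1$, we obtain
$$
\cF'\le-2\cD+C\bigl(C_2^{-\frac12}+C_3^{-\frac12}\bigr)\cD .
$$
If $C_2$ and $C_3$ are large, then $\cF'\le-\cD\le-\cE\le-\cF$, by \eqref{eq:coerc} and \eqref{eq:basic}.
\end{proof}

\subsection{From the decay of the excess to the Type~I bound}
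We can now prove Theorem~\ref{th3}. Take $C_0\ge C_2C_3$, so that Proposition~\ref{prop:F} applies. On $[T/2,T-r^2]$ we have $\rho^2=T-t$, so $\cF(t)/(T-t)$ is nonincreasing there. After time $T-r^2$, the function $\cF$ itself is nonincreasing. Therefore
$$
\cF(t)\le\frac{2r^2}T\,\cF(T/2)\qquad\text{for }T-r^2\le t<T .
$$
The number $\cF(T/2)$ does not depend on $r$. So there is $r_0>0$ such that $\cF(t)\le1$ whenever $r\le r_0$ and $T-r^2\le t<T$.

At such a time, $\rho(t)=r$. By \eqref{eq:eta}, there is an absolute constant $c>0$ such that $e(y,t)\ge c\,e(x,t)$ for $y\in B_r(x)$. Hence
$$
c\,e(x,t)-\Lambda\le\cF(t)\le1\qquad\text{for every }x\in\R^3 .
$$
Finally,
$$
\frac1r\int_{B_r(x)}|u(y,t)|^2\,dy\lesssim e(x,t)\lesssim M^4 .
$$
After increasing $C_0$, this is \eqref{eq:typeI}.\qed

\end{document}
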